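\documentclass[aps,prd,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Noether, Mei, and Lie symmetries in static spherically symmetric $f(R)$ gravity: unrestricted point algebras and absence of polynomial hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetries of the static spherical vacuum equations are classified for every smooth $f(R)$ on the regular sector, where $f_Rf_{RR}\neq0$. Generators and first integrals may depend arbitrarily on the radius and the fields, and polynomially on derivatives of any order. We prove that every such first integral is a polynomial in the radial energy, unless $f$ is a power law, in which case one scaling charge is added. Every generalized Lie symmetry is a combination of two point generators, or three for a power law, with these integrals as coefficients. Restriction to the gravitational constraint surface produces nothing further. The Lie, Noether, and strong Mei point algebras are obtained without an ansatz. For pure $R^2$ gravity, the three-dimensional Lie algebra previously found among quadratic polynomial generators is therefore the full point algebra, and the curvature flux generates all polynomial conservation laws. The proof rests on two residues at the spatial infinity of the Fisher solution. It also shows that no nonzero potential makes the static spherical Einstein--scalar system Liouville integrable by integrals polynomial in the momenta.
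\end{abstract}

\maketitle

\section{Introduction}

Metric $f(R)$ gravity is among the simplest extensions of General Relativity, yet its fourth-order field equations are difficult to solve even when the spacetime is highly symmetric \cite{Sotiriou}. A common strategy is to reduce the action to a mechanical system and to search for symmetries of that system. Their conserved quantities lower the order of the equations, and their existence singles out particular functions $f$.

In the static spherical case, Capozziello, Stabile, and Troisi found a Noether charge for every power law $f\propto R^n$ \cite{CST}. The pure quadratic equations were reduced by Buchdahl to a single second-order equation \cite{Buchdahl,Nguyen}, and the power-law vacua have recently been studied as a three-dimensional dynamical system \cite{Campbell}. Related models show that point symmetries need not exhaust the conservation laws. In cosmology, special functions $f$ admit quadratic integrals generated by Killing tensors \cite{PalKT}. Moreover, a minisuperspace may have conditional integrals, which are conserved only on the constraint surface \cite{CDT}.

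Our starting point is the work of Nashed, Eid, and Bamba \cite{NEB}, which followed a published exchange on the Noether and Mei symmetries of the quadratic model \cite{Dabash,Comment,Reply}. They derived the radial Lagrangian together with its constraint. For $f=R^2$ they verified two Noether and two strong Mei generators, and they showed that exactly three independent Lie-point generators have polynomial coefficients of degree at most two. The unrestricted point problems and the derivative-dependent problem were left open.

The present study removes the point ansatz, the restriction to $f=R^2$, and the restriction to point transformations. We determine all first integrals and all Lie symmetries that are polynomial in the derivatives, with no bound on their order or degree and with arbitrary smooth coefficients. This is done both for the gauge-fixed system and on the constraint surface. The result, Eqs.~\eqref{eq:main1} and \eqref{eq:main2}, is that all of them are generated by radial translation and scalings.

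Since the degree is unbounded, the problem cannot be reduced to the rank of one matrix. We show instead that any invariant has a finite expansion about the Fisher solution of the massless Einstein--scalar equations \cite{Fisher,JNW}, and that the first corrections in this expansion already decide the question. Expansions in exponentials were used by Kozlov and Treshchev to study polynomial integrals of Toda-type systems \cite{KT}; see also Ref.~\cite{Ziglin}. The use of a residue as an obstruction is a form of the Poincar\'e--Melnikov method \cite{Kozlov}. Here the potential is an arbitrary smooth function, and the exponential form of the unknowns is derived from the local determining equations.

The paper is organized as follows. Section~\ref{sec:reduction} gives the radial system, and Sec.~\ref{sec:problem} formulates the classification, which is proved in Sec.~\ref{sec:proof}. The Lie-point, Noether, and Mei symmetries are treated in Sec.~\ref{sec:point}, and the Einstein--scalar interpretation in Sec.~\ref{sec:scalar}. Section~\ref{sec:comparison} compares the results with earlier ones, Sec.~\ref{sec:scope} describes their limits, and Sec.~\ref{sec:conclusion} concludes.

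\section{Spherical reduction and radial evolution}\label{sec:reduction}

For the line element
\begin{equation}
 -H(r)\,\dd t^2+\frac{\dd r^2}{H(r)}+N(r)\,\dd\Omega^2,
\end{equation}
the vacuum $f(R)$ action reduces to the Lagrangian \cite{NEB}
\begin{equation}
 L=\Phi\left[\frac{H(N')^2}{2N}+H'N'\right]+\Phi'\,(2HN'+NH')+U,
 \qquad U=2\Phi-NV,
 \label{eq:L}
\end{equation}
where $\Phi=f_R$ and $V=Rf_R-f$. With $q=(H,N,R)$ we write
\begin{equation}
 L=\tfrac12G_{ij}q'^iq'^j+U,\qquad E=\tfrac12G_{ij}q'^iq'^j-U,\qquad
 \mathcal E_i(L)=D_r\frac{\partial L}{\partial q'^i}-\frac{\partial L}{\partial q^i}.
\end{equation}
The gravitational equations consist of $\mathcal E_i(L)=0$ and the constraint $E=0$. Throughout, $f$ is smooth and $(r,q)$ ranges over a connected open subset $\mathcal U$ of the regular sector
\begin{equation}
 HNf_Rf_{RR}\neq0 .
 \label{eq:regular}
\end{equation}
For $f=R^2$ this is the sector $HNR\neq0$ of Ref.~\cite{NEB}.

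\subsection{Conformally flat variables}

Put $\gamma=1/\sqrt3$ and introduce
\begin{equation}
 s=\ln|\Phi^2HN|,\qquad b=-\ln|\Phi H|,\qquad \phi=\sqrt3\ln|\Phi|,\qquad
 u=\frac{s+b}{2},\qquad v=\frac{s-b}{2}.
\end{equation}
With $m=\Phi HN=\pm e^{s-\gamma\phi}$ and $\sigma=\sgn(HN)$, Eq.~\eqref{eq:L} becomes
\begin{equation}
 L=m\left(2u'v'-\tfrac12\phi'^2\right)+U,\qquad
 mU=2\sigma e^s+e^{2s+b}W(\phi),\qquad
 W=-\sgn(\Phi H)\frac{V}{\Phi^2}.
 \label{eq:Lflat}
\end{equation}
Since $V_\Phi=R$ and $V_{\Phi\Phi}=1/f_{RR}\neq0$, the function $W$ does not vanish identically on any interval. It is exponential precisely when $V\propto|\Phi|^{\theta+2}$ with $\theta\neq-1,-2$. Using $f=\Phi V_\Phi-V$, we obtain
\begin{equation}
 W=W_0e^{\lambda\phi}
 \quad\Longleftrightarrow\quad
 f=f_0|R|^n,\quad n\neq0,1,
 \qquad\text{where}\quad \sqrt3\,\lambda=\theta=\frac{2-n}{n-1}.
 \label{eq:power}
\end{equation}
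We speak of the \emph{power-law case} when Eq.~\eqref{eq:power} holds on the whole domain under consideration.

\subsection{Evolution in the variable $u$}

The momenta are $p_u=2mv'$, $w\equiv p_v=2mu'$, and $c\equiv p_\phi=-m\phi'$, so that
\begin{equation}
 2mE=p_uw-c^2-4\sigma e^s-2e^{2s+b}W.
 \label{eq:energy}
\end{equation}
Where $w\neq0$ we take $u$ as the independent variable. The Cartan form $p_u\dd u+w\,\dd v+c\,\dd\phi-E\,\dd r$ shows that the canonical pairs $(v,w)$, $(\phi,c)$, and $(r,-E)$ evolve with the Hamiltonian
\begin{equation}
 -p_u=h_F+h_W-E\mu,\qquad
 h_F=-\frac{c^2+4\sigma e^s}{w},\qquad
 h_W=-\frac{2e^{2s+b}W}{w},\qquad
 \mu=\frac{2m}{w}.
\end{equation}
Let $X_g=g_w\partial_v+g_c\partial_\phi-g_v\partial_w-g_\phi\partial_c$ be the Hamiltonian field of $g$ for $\omega=\dd v\wedge\dd w+\dd\phi\wedge\dd c$. In the coordinates $(u,v,\phi,w,c,r,E)$ the evolution is generated by
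\begin{equation}
 \Gamma=\Gamma_F+\Gamma_W+\Gamma_\mu,\qquad
 \Gamma_F=\partial_u+X_{h_F},\qquad
 \Gamma_W=X_{h_W},\qquad
 \Gamma_\mu=\mu\,\partial_r-EX_\mu .
 \label{eq:Gamma}
\end{equation}

\section{Scaling symmetries and the classification problem}\label{sec:problem}

For every $f$, the generators
\begin{equation}
 L_1=\partial_r,\qquad L_2=\tfrac12r\partial_r+H\partial_H
\end{equation}
satisfy $L_1^{[1]}L=L_2^{[1]}L=0$. The first preserves the action and the second rescales it, so both are Lie symmetries. In the power-law case there is also
\begin{equation}
 L_3=r\partial_r+\frac{2n-3}{n-1}H\partial_H+\frac{N\partial_N-R\partial_R}{n-1}
 =r\partial_r-\sqrt3\,(\partial_\phi-\lambda\partial_b),
\end{equation}
where $\partial_b=\frac12(\partial_u-\partial_v)$. It obeys $L_3^{[1]}L+L=0$, and its Noether charge is
\begin{equation}
 I=3HN\Phi'+\frac{2-n}{n-1}N(\Phi H)'-rE
 =-\sqrt3\left[c-\tfrac12\lambda(p_u-w)\right]-rE .
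 \label{eq:I}
\end{equation}
For $f=R^2$ these are the generators of Ref.~\cite{NEB}, and $I=6HNR'-rE$. Writing $L_j=\xi_j\partial_r+\eta_j^i\partial_{q^i}$, we denote the characteristics by $Q_j=\eta_j-\xi_jq'$.

\subsection{Polynomial integrals and generalized symmetries}

An expression is called \emph{polynomial} if it is a polynomial in $q',q'',\dots$ with coefficients in $C^\infty(\mathcal U)$. The Euler--Lagrange equations give $q''$ as a quadratic polynomial in $q'$. All higher derivatives can therefore be eliminated, and we always do so.

A first integral $F(r,q,q')$ is constant along every solution of $\mathcal E_i(L)=0$. A generalized Lie symmetry is a characteristic $Q^i(r,q,q')$ that solves the linearized equations along every solution \cite{Olver}. We call $F$ or $Q$ \emph{conditional} if this is required only along solutions with $E=0$. Two conditional objects are identified when they agree on $E=0$. A conditional symmetry is not assumed to preserve the constraint.

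We shall prove that the polynomial integrals and symmetries on $\mathcal U$ are exactly
\begin{align}
 F&=g(E,I), & Q&=g_1(E,I)\,Q_1+g_2(E,I)\,Q_2+g_3(E,I)\,Q_3
 &&\text{in the power-law case},\label{eq:main1}\\
 F&=g(E), & Q&=g_1(E)\,Q_1+g_2(E)\,Q_2
 &&\text{for every other }f,\label{eq:main2}
\end{align}
where $g$ and $g_j$ are polynomials with constant coefficients. The conditional ones are given by the same formulas with $E=0$.

All these expressions are evidently admitted. The representation is also unique, because $E$ and $I$ are functionally independent and the three vectors $Q_j$ are linearly independent for $q'$ outside a plane. On $E=0$ the charge $I$ is nonconstant, and uniqueness holds there as well. It follows that only a local proof is needed. Indeed, the polynomials found on two overlapping neighborhoods coincide, and hence they are the same throughout $\mathcal U$. They can involve $I$ or $Q_3$ only if $f$ is a power law on every neighborhood, and then it is the same power law everywhere. From now on $\mathcal U$ is a box in the coordinates $(r,s,b,\phi)$.

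\subsection{Determining equations}

Let $\Gamma_r=u'\Gamma$ be the total $r$ derivative on solutions. A characteristic is a symmetry when $\hat Q=Q^i\partial_{q^i}+(\Gamma_rQ^i)\partial_{q'^i}$ commutes with $\Gamma_r$. Set
\begin{equation}
 Y=\hat Q-\hat Q(u)\,\Gamma,\qquad\text{so that}\qquad
 Y(u)=0,\qquad Q^i=Y(q^i)-q'^i\,Y(r).
\end{equation}
The bracket $[\Gamma,Y]$ is proportional to $\Gamma$ and annihilates $u$, so it vanishes. The three generators give
\begin{equation}
 Y_1=\partial_r,\qquad
 Y_2=\tfrac12(r\partial_r+Z),\qquad
 Y_3=r\partial_r-E\partial_E-\sqrt3\left[\partial_\phi+\tfrac12\lambda(\Gamma-\partial_u+\partial_v)\right],
 \label{eq:Yj}
\end{equation}
where $Z=2\partial_v+w\partial_w+c\partial_c$.

By Eq.~\eqref{eq:energy}, polynomial integrals and the components of $Y$ belong to
\begin{equation}
 \mathcal R=C^\infty(\mathcal U)[w,w^{-1},c,E].
\end{equation}
By an \emph{invariant} of $\Gamma$ we mean a solution of
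\begin{equation}
 \Lie_\Gamma Y=0,
 \label{eq:det}
\end{equation}
where $Y$ is either a function in $\mathcal R$ or a vector field with components in $\mathcal R$ and $Y(u)=0$. Invariants of $\Gamma_F$ and of $\Gamma_F+\Gamma_W$ are defined in the same way.

Since $\Gamma(E)=0$, Eq.~\eqref{eq:det} contains no $E$ derivative of the unknown. The conditional problem is obtained by setting $E=0$ after the Lie derivative has been taken. Every step below holds with either reading, so the two problems are solved together. Identities proved for $w\neq0$ extend by continuity, because this set is dense both in phase space and in the surface $E=0$.

\section{Classification at arbitrary polynomial degree}\label{sec:proof}

The only properties of $W$ used in this section are that it is smooth and not identically zero.

\subsection{Dependence on the configuration variables}\label{sec:form}

Consider three rings of functions, each with coefficients that depend smoothly on $r$:
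\begin{align*}
 \mathcal B_0&:\ \text{polynomials in } s,b,\phi,\\
 \mathcal B_1&:\ \text{polynomials in } s,b,\phi,e^s,\\
 \mathcal B_2&:\ \text{polynomials in } s,b,e^s,e^b \text{ with coefficients smooth in } (r,\phi).
\end{align*}
Each is closed under differentiation. Integration along the coordinate directions of the box shows that a function lies in $\mathcal B_i$ whenever its $s$, $b$, and $\phi$ derivatives do. Put $\mathcal A_i=\mathcal B_i[w,w^{-1},c,E]$.

The terms of $\Gamma$ without exponentials form the operator
\begin{equation}
 \Gamma_0=\partial_u+\zeta^2\partial_v-2\zeta\partial_\phi,\qquad \zeta=c/w .
\end{equation}
We first show that, for $i=0,1,2$,
\begin{equation}
 g\in\mathcal R,\quad \Gamma_0g\in\mathcal A_i
 \quad\Longrightarrow\quad g\in\mathcal A_i .
 \label{eq:finite}
\end{equation}
This is an inhomogeneous version of the classical fact that conformal Killing tensors of flat three-space are polynomial. Write $c=\zeta w$ and separate the powers of $w$ and $E$. We may then assume $g=\sum_{j=0}^dg_j\zeta^j$ with $g_j\in C^\infty(\mathcal U)$. Let $\ell_\zeta$ be the constant vector field obtained from $\Gamma_0$ by fixing a real value of $\zeta$. By hypothesis, $\ell_\zeta g(\zeta)\in\mathcal B_i$. For distinct numbers $\zeta_0,\dots,\zeta_d$, Lagrange interpolation expresses $g_j$ as a constant linear combination of $g(\zeta_0),\dots,g(\zeta_d)$. Since the $\ell_\zeta$ commute,
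\begin{equation}
 \ell_{\zeta_0}\cdots\ell_{\zeta_d}\,g_j\in\mathcal B_i .
\end{equation}
Any three distinct $\ell_\zeta$ span $\partial_u,\partial_v,\partial_\phi$. Letting $\zeta_0,\dots,\zeta_d$ run through $d+1$ disjoint triples, we find that all $(s,b,\phi)$ derivatives of $g_j$ of order $d+1$ lie in $\mathcal B_i$. Repeated integration proves Eq.~\eqref{eq:finite}.

Now give $w,c$ degree $1$, give $\partial_w,\partial_c$ degree $-1$, and give everything else degree $0$. Then $\Gamma_0$ has degree zero, while the other terms of $\Gamma$ have degree $-1$ or $-2$. If $Y^{(d)}$ is the part of an invariant of degree $d$, Eq.~\eqref{eq:det} expresses $\Lie_{\Gamma_0}Y^{(d)}$ through $Y^{(d+1)}$ and $Y^{(d+2)}$. For a vector field, the components of $[\Gamma_0,Y]$ are
\begin{equation}
 \Gamma_0Y^w,\quad \Gamma_0Y^c,\quad \Gamma_0Y^r,\quad \Gamma_0Y^E,\quad
 \Gamma_0Y^v-2\zeta\,Y(\zeta),\quad \Gamma_0Y^\phi+2Y(\zeta),
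\end{equation}
and Eq.~\eqref{eq:finite} can be applied to them in this order. Descending induction on $d$ yields three facts.
\begin{enumerate}
\item[(a)] Every invariant of $\Gamma$ has components in $\mathcal A_2$.
\item[(b)] Every invariant of $\Gamma_F$ has components in $\mathcal A_1$.
\item[(c)] The part of highest degree of an invariant of $\Gamma$, or of $\Gamma_F+\Gamma_W$, has components in $\mathcal A_0$.
\end{enumerate}

The functions $s^ib^je^{ls+kb}$ are linearly independent. Hence invariants, and the identities they satisfy, extend to all real $s$ and $b$. For the same reason, the substitution $e^s\mapsto-e^s$, with the powers of $s$ unchanged, is an automorphism of $\mathcal A_2$ that commutes with differentiation. It reverses the signs of $\sigma$ and $m$ and preserves $h_W$. The sign of $m$ will play no role, so we may set $\sigma=1$.

\subsection{Leading part of an invariant}\label{sec:leading}

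To a monomial $g(r,\phi)s^ib^je^{ls+kb}w^{d_1}c^{d_2}E^{d_3}$ assign the pair $(\nu,k)$, where
\begin{equation}
 \nu=d_1+d_2+d_3+2(l-k)
\end{equation}
is called the weight. The fields $\partial_w,\partial_c,\partial_E$ carry $(-1,0)$, and the other coordinate fields carry $(0,0)$. These pairs add under Lie differentiation. The operators $\Gamma_F$, $\Gamma_W$, and $\Gamma_\mu$ carry $(0,0)$, $(0,1)$, and $(1,0)$, respectively. We call the sum of the terms with $l=k=0$ the \emph{free part}. By (c), an invariant with zero free part vanishes.

Let $Y\neq0$ be an invariant of $\Gamma$, and let $\nu_0$ be the lowest weight occurring in it. The part of weight $\nu_0$ is a nonzero invariant of $\Gamma_F+\Gamma_W$, so its free part is nonzero. Denote by $\bar Y$, $Y_W$, and $Y_\mu$ the parts of $Y$ that carry $(\nu_0,0)$, $(\nu_0,1)$, and $(\nu_0+1,0)$. Since $k\geq0$, Eq.~\eqref{eq:det} implies
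\begin{equation}
 \Lie_{\Gamma_F}\bar Y=0,\qquad
 \Lie_{\Gamma_F}Y_W+\Lie_{\Gamma_W}\bar Y=0,\qquad
 \Lie_{\Gamma_F}Y_\mu+\Lie_{\Gamma_\mu}\bar Y=0 .
 \label{eq:three}
\end{equation}
These three equations will determine the leading part $\bar Y$.

\subsection{Invariants of the Fisher system}\label{sec:fisher}

The flow of $\Gamma_F$ leaves $r$ and $E$ fixed and conserves $c$ and
\begin{equation}
 a=-\tfrac12(h_F+w)=\frac{c^2+4e^s-w^2}{2w}.
\end{equation}
Define $\tau$ along the flow by $\dd u=-\frac12w\,\dd\tau$, and let $\kappa^2=a^2+c^2$. Then $\dot b=a$, $\dot\phi=c$, and $\dot s=-p$, where $p=w+a$ satisfies $p^2=\kappa^2+4e^s$. On $w>0$ the general solution is the Fisher solution
\begin{equation}
 e^s=\frac{\kappa^2}{4\sinh^2(\kappa\tau/2)},\qquad
 b=x+a\tau,\qquad \phi=y+c\tau,\qquad
 w=\kappa\coth\frac{\kappa\tau}{2}-a,\qquad \tau>0 .
 \label{eq:fisher}
\end{equation}
We use $u$, $z=(x,y,a,c)$, $r$, and $E$ as coordinates. In them $\Gamma_F=\partial_u$.

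The identities
\begin{equation}
 \dd s\wedge\dd p=-\tfrac12\dd\tau\wedge\dd\kappa^2,\qquad
 \dd b\wedge\dd a+\dd\phi\wedge\dd c=\dd x\wedge\dd a+\dd y\wedge\dd c+\tfrac12\dd\tau\wedge\dd\kappa^2
\end{equation}
add up to $\omega=\dd x\wedge\dd a+\dd y\wedge\dd c$ at fixed $u$. Thus $z$ is canonical. The flow of $Z$ multiplies $a,c,e^{s/2},\tau^{-1}$ by a common factor $e^\epsilon$ and shifts $b$ by $-2\epsilon$, whence
\begin{equation}
 Z=a\partial_a+c\partial_c-2\partial_x .
\end{equation}

Put $\mathcal D=a\partial_x+c\partial_y$, and let $\mathcal P$ be the ring of polynomials in $z$ annihilated by $\mathcal D$. Their coefficients may be smooth in $r$ and polynomial in $E$. Let $\delta$ be the derivation of $\mathcal A_2$ that differentiates only the explicit powers of $s$, so that $\delta s=1$ and $\delta e^s=0$. It acts on vector fields through their components in the original coordinates. It commutes with differentiation and annihilates $\Gamma_F$, $\Gamma_W$, and $\Gamma_\mu$.

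Let $g$ be a scalar invariant of $\Gamma_F$. By (b) it lies in $\mathcal A_1$, so Eq.~\eqref{eq:fisher} can be inserted for all $\tau>0$. Near $\tau=0$,
\begin{equation}
 e^s=\frac1{\tau^2}\left[1-\frac{\kappa^2\tau^2}{12}+O(\tau^4)\right],\qquad
 s=-2\ln\tau+O(\tau^2),\qquad w=\frac2\tau-a+O(\tau).
 \label{eq:laurent}
\end{equation}
Thus $g$ is a polynomial in $\ln\tau$ whose coefficients are convergent Laurent series in $\tau$, with coefficients polynomial in $z$. On this expansion $\delta$ acts as $-\frac12\partial/\partial(\ln\tau)$. Since $g$ is independent of $\tau$, it equals its constant term. Hence $\delta g=0$ and $g$ is a polynomial in $z$.

We may now write $g=\sum_le^{ls}g_l(b,\phi,w,c)$. For $c\neq0$ and $\tau\to\infty$, both $e^s$ and $w-(\kappa-a)$ decay exponentially, and $\kappa-a>0$. The difference
\begin{equation}
 g(z)-g_0(x+a\tau,\,y+c\tau,\,\kappa-a,\,c)
\end{equation}
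therefore tends to zero. Being polynomial in $\tau$, it vanishes identically, which gives $\mathcal Dg=0$. Thus $g\in\mathcal P$.

Next let $T$ be a vector invariant of $\Gamma_F$, and put $J=bc-\phi a=xc-ya$. The six functions
\begin{equation}
 T^a,\quad T^c,\quad T(J)=cT^x-aT^y+xT^c-yT^a,\quad
 \omega(T,Z)=aT^x+cT^y+2T^a,\quad T^r,\quad T^E
 \label{eq:six}
\end{equation}
lie in $\mathcal R$ and are independent of $u$. They therefore belong to $\mathcal P$ and are annihilated by $\delta$. As linear forms in $T$, they are independent for $\kappa\neq0$ and contain no explicit $s$. Consequently $\delta T=0$, and the components of $\kappa^2T$ are polynomials in $z$.

\subsection{Two residue conditions}\label{sec:residue}

Let $\rho=e^{-u}$. Equation~\eqref{eq:fisher} gives
\begin{equation}
 \rho=\frac2\kappa\,e^{-b/2}\sinh\frac{\kappa\tau}{2}.
\end{equation}
Near $\tau=0$, the variable $\tau$ is thus a smooth function of $(\rho,z)$ with a simple zero at $\rho=0$, and $z$ is a smooth function of $(\rho,b,\phi,a,c)$. Take $y$ in the interval on which $W$ is defined. If $g\in\mathcal A_2$ and $\delta g=0$, then $g$ is a smooth function of $(\rho,z,r,E)$ divided by a power of $\rho$. By the chain rule, the same holds for the new components of a vector field over $\mathcal A_2$ with $\delta Y=0$ and $Y(u)=0$.

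Denote by $\langle\,\cdot\,\rangle$ the coefficient of $\rho^0$ in the formal Laurent expansion at fixed $(z,r,E)$. It commutes with derivatives in these variables and annihilates the image of $\Lie_{\Gamma_F}=-\rho\partial_\rho$. Since residues do not depend on the local coordinate,
\begin{equation}
 \langle g\rangle=-\Res_{\rho=0}\,g\,\dd u=\tfrac12\Res_{\tau=0}\,wg\,\dd\tau .
\end{equation}
From Eq.~\eqref{eq:laurent}, $e^{2s}=\tau^{-4}[1-\kappa^2\tau^2/6+O(\tau^4)]$. We therefore find
\begin{align}
 \langle h_W\rangle&=-\tfrac16M, & M&=\mathcal D(\mathcal D^2-\kappa^2)\left[e^xW(y)\right],\label{eq:M}\\
 \langle\mu\rangle&=\mp\gamma M_0, & M_0&=c\,e^{-\gamma y}.
\end{align}
Because $z$ is canonical, $\langle\Gamma_W\rangle$ and $\langle\Gamma_\mu\rangle$ are nonzero constant multiples of $X_M$ and of
\begin{equation}
 X_*=M_0\,\partial_r-EX_{M_0},\qquad X_{M_0}=e^{-\gamma y}(\partial_y+\gamma c\,\partial_c).
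\end{equation}

The last two equations in \eqref{eq:three} have the form $\Lie_{\Gamma_F}\tilde Y+\Lie_\Delta\bar Y=0$, with $\Delta=\Gamma_W$ or $\Gamma_\mu$. Since $\delta\bar Y=0$, application of $\delta$ shows that $T=\delta\tilde Y$ is an invariant of $\Gamma_F$. Hence $\delta T=0$. As $\delta u=\frac12$, we have $\delta(\tilde Y-2uT)=0$. Taking the constant term in
\begin{equation}
 \Lie_{\Gamma_F}(\tilde Y-2uT)+2T+\Lie_\Delta\bar Y=0
\end{equation}
gives $\Lie_{\langle\Delta\rangle}\bar Y=-2T$. The right-hand side is polynomial in $x$ and $y$. The left-hand side is $e^x$ times a polynomial in $x$ when $\Delta=\Gamma_W$, and $e^{-\gamma y}$ times a polynomial in $y$ when $\Delta=\Gamma_\mu$. Both sides must vanish, and we arrive at
\begin{equation}
 \Lie_{X_M}\bar Y=0,\qquad \Lie_{X_*}\bar Y=0 .
 \label{eq:conditions}
\end{equation}

\subsection{Scalar solutions of the first condition}\label{sec:scalarsol}

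In this subsection and the next, $r$ and $E$ are held fixed, and a prime on $W$ denotes $\partial_y$. Equation~\eqref{eq:M} reads
\begin{equation}
 M=e^x\,\Pi W,\qquad \Pi=c\,(a+c\partial_y)(2a\partial_y+c\partial_y^2-c).
\end{equation}
Appendix~\ref{app:injective} shows that $\Pi$ and $a\partial_y-c$ are injective on polynomials in $(a,c)$ with coefficients smooth in $y$. In particular $M\not\equiv0$. If $\alpha$ and $\beta$ are rational functions of $(a,c)$, not both zero, then clearing denominators gives
\begin{equation}
 \alpha M+\beta M_y=0
 \quad\Longleftrightarrow\quad \alpha W+\beta W'=0
 \quad\Longleftrightarrow\quad W=W_0e^{\lambda y}\ \text{ and }\ \alpha=-\lambda\beta .
 \label{eq:alphabeta}
\end{equation}
For exponential $W$ put $S=c-\lambda a$ and $\mathcal K=\mathbb R[S]$. For every other $W$ put $\mathcal K=\mathbb R$.

Let $g\in\mathcal P$ satisfy $X_Mg=0$. If $g$ is independent of $x$, then $\mathcal Dg=0$ makes it independent of $y$. The condition becomes $g_aM+g_cM_y=0$, and Eq.~\eqref{eq:alphabeta} gives $g\in\mathcal K$.

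Suppose that $g$ depends on $x$. Since $[\partial_x,X_M]=X_M$, its $x$ derivatives are also solutions. We may therefore assume $g=xg_1+g_0$, with $0\neq g_1\in\mathcal K$ and $g_0$ independent of $x$. The equation $\mathcal Dg=ag_1+c\,\partial_yg_0=0$ shows that $c$ divides $g_1$. This is possible only for $W=W_0$, and then
\begin{equation}
 g=g_1(c)\left(x-\frac{ay}{c}\right)+g_2(a,c),\qquad M=-W_0\,ac^2e^x .
\end{equation}
The term of $X_Mg$ linear in $y$ is $Mg_1y/c\neq0$, a contradiction. Hence
\begin{equation}
 \{g\in\mathcal P:\ X_Mg=0\}=\mathcal K .
 \label{eq:kernel}
\end{equation}

\subsection{Vector solutions of the first condition}\label{sec:vectorsol}

Let $T$ be a vector field in the variables $z$ that commutes with $X_M$, and suppose that the first four functions in Eq.~\eqref{eq:six} belong to $\mathcal P$. The field $Z$ has these properties, since $ZM=M$ and $\Lie_Z\omega=\omega$. For exponential $W$, so does $X_S=\partial_y-\lambda\partial_x$. We show that
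\begin{equation}
 T=gZ+\beta X_S,\qquad g,\beta\in\mathcal K,
 \label{eq:Tresult}
\end{equation}
where the second term is absent unless $W$ is exponential.

Assume first that the components of $T$ do not depend on $x$. Then $A=T^a$, $C=T^c$, and $aT^x+cT^y$ are polynomials in $(a,c)$ alone. Combining this with $\mathcal D\,T(J)=0$ gives
\begin{equation}
 \partial_yT^x=-\chi,\qquad \partial_yT^y=\frac ac\,\chi,\qquad
 \chi=\frac{aC-cA}{\kappa^2}.
 \label{eq:chi}
\end{equation}
The $a$ and $c$ components of $[T,X_M]=0$ are
\begin{equation}
 T(M)=A_aM+A_cM_y,\qquad T(M_y)=C_aM+C_cM_y .
 \label{eq:components}
\end{equation}
Differentiate the first equation in $y$, subtract the second, and use the injectivity of $\Pi$. The result is
\begin{equation}
 A_cW''+\left(A_a-C_c-\frac ac\,\chi\right)W'+(\chi-C_a)\,W=0 .
 \label{eq:ode}
\end{equation}

We claim that $\chi=0$. If all three coefficients in Eq.~\eqref{eq:ode} vanish identically, then $A=A(a)$, $\chi=C_a$, and $aC_a+cC_c=cA_a$. Comparison of homogeneous parts gives $C=C(0,0)+c[A(a)-A(0)]/a$. Thus $\kappa^2\chi=aC(0,0)-cA(0)$ has degree at most one. Since $\chi=C_a$ is a polynomial, it vanishes.

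Otherwise, for a suitable value of $(a,c)$, Eq.~\eqref{eq:ode} is a nontrivial linear equation with constant coefficients. Then $W$ is a finite linear combination of terms $y^je^{\Lambda y}$ with complex $\Lambda$. Choose an exponent $\Lambda$ that occurs, and take $j$ maximal for it. By Eq.~\eqref{eq:chi}, the coefficient of $y^{j+1}e^{x+\Lambda y}$ in the first of Eqs.~\eqref{eq:components} is a nonzero constant times
\begin{equation}
 \chi\,(\Lambda a-c)(a+\Lambda c)\left[2\Lambda a+(\Lambda^2-1)c\right].
\end{equation}
None of the three linear factors is identically zero, so again $\chi=0$.

It follows that $A=ga$ and $C=gc$ for a polynomial $g(a,c)$. Equation~\eqref{eq:ode} now factorizes as
\begin{equation}
 (a\partial_y-c)(g_aW+g_cW')=0 .
\end{equation}
The first factor is injective, so Eq.~\eqref{eq:alphabeta} gives $g\in\mathcal K$. The remainder $T-gZ=\alpha\partial_x+\beta\partial_y$ has coefficients rational in $(a,c)$, and Eq.~\eqref{eq:components} reduces for it to $\alpha M+\beta M_y=0$. Hence the remainder is zero, or $W$ is exponential and it equals $\beta X_S$. In the latter case Eq.~\eqref{eq:six} shows that $\beta(c-\lambda a)$ and $\beta(a+\lambda c)$ are polynomials. The two linear factors are coprime, so $\beta$ is a polynomial. Finally, $[X_M,\beta X_S]=X_M(\beta)X_S$ gives $\beta\in\mathcal K$.

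It remains to exclude dependence on $x$. The components of $T$ are polynomial in $x$, and $[\partial_x,T]$ satisfies the same hypotheses as $T$. It therefore suffices to consider
\begin{equation}
 T=x\,(gZ+\beta X_S)+T_0,\qquad g,\beta\in\mathcal K,
\end{equation}
with $T_0$ independent of $x$, and to prove $g=\beta=0$. If $W$ is exponential, the functions $T(S)$ and $\omega(T,Z)$ lie in $\mathcal P$ and are annihilated by $X_M$. By Eq.~\eqref{eq:kernel} they do not depend on $x$. Their $x$ coefficients are $gS$ and $\beta S$, so $g=\beta=0$. If $W$ is not exponential, $g$ is a constant. The equation $\mathcal DT^a=ga^2+c\,\partial_yT_0^a=0$, evaluated at $c=0$, gives $g=0$. This proves Eq.~\eqref{eq:Tresult}.

\subsection{Completion of the classification}

The leading parts of $I$ and $Y_j$ follow from Eqs.~\eqref{eq:I} and \eqref{eq:Yj}:
\begin{equation}
 \bar I=-\sqrt3\,S-rE,\qquad \bar Y_1=\partial_r,\qquad
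 \bar Y_2=\tfrac12(r\partial_r+Z),\qquad
 \bar Y_3=r\partial_r-E\partial_E-\sqrt3\,X_S .
\end{equation}
They satisfy both conditions \eqref{eq:conditions}. In what follows, $I$ and $Y_3$ are omitted when $W$ is not exponential.

The field $X_M$ involves neither $r$ nor $E$. For a vector field $\bar Y$, the first condition therefore applies separately to $\bar Y^r$, to $\bar Y^E$, and to the part along $z$. Equations~\eqref{eq:kernel} and \eqref{eq:Tresult} give, for a scalar and a vector invariant respectively,
\begin{equation}
 \bar Y=g\qquad\text{or}\qquad \bar Y=\sum_{j\geq1}g_j\bar Y_j+g_0\,\partial_E .
\end{equation}
Here $g$ and the $g_j$ are polynomials in $S$. Their coefficients are read off linearly from $\bar Y$ or from the functions \eqref{eq:six}, so they are smooth in $r$ and polynomial in $E$. We can thus regard $g$ and $g_j$ as polynomials in $(E,\bar I)$ with coefficients smooth in $r$. On such functions $X_*$ acts as $M_0\partial_r$ at fixed $(E,\bar I)$.

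For a scalar, the second condition says that the coefficients of $g$ are constant. For a vector field it reads
\begin{equation}
 \sum_{j\geq1}X_*(g_j)\,\bar Y_j+X_*(g_0)\,\partial_E+g_0X_{M_0}=0 .
\end{equation}
Its $a$, $c$, $y$, and $r$ components give, in turn, $X_*g_2=0$, $g_0=0$, $X_*g_3=0$, and $X_*g_1=0$. Hence
\begin{equation}
 \bar Y=g(E,\bar I)\qquad\text{or}\qquad \bar Y=\sum_jg_j(E,\bar I)\,\bar Y_j,
\end{equation}
with constant coefficients. These identities hold on an open set and therefore in $\mathcal A_1$. Since $E$ and $\bar I$ have weight one and the $\bar Y_j$ have weight zero, the polynomials may be taken homogeneous of degree $\nu_0$.

Now subtract from $Y$ the exact invariant $g(E,I)$ or $\sum_jg_j(E,I)Y_j$. The free parts of $I$ and $Y_j$ equal those of $\bar I$ and $\bar Y_j$. The subtraction therefore removes the component of weight $\nu_0$ from the free part of $Y$ and leaves its other components unchanged. The removed component is nonzero by Sec.~\ref{sec:leading}. After finitely many repetitions the free part is zero, and then the remaining invariant vanishes by (c).

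Accordingly, Eqs.~\eqref{eq:main1} and \eqref{eq:main2} give all polynomial first integrals and generalized Lie symmetries, and with $E=0$ they give all conditional ones.

\section{Lie-point, Noether, and Mei symmetries}\label{sec:point}

\subsection{Unrestricted Lie-point algebra}

Let $X=\xi\partial_r+\eta^i\partial_{q^i}$ be a point symmetry with arbitrary smooth coefficients. Its characteristic $\eta-\xi q'$ is polynomial, so the classification gives
\begin{equation}
 \eta-\sum_jg_j\eta_j=\Big(\xi-\sum_jg_j\xi_j\Big)q' .
\end{equation}
Fix $(r,q)$ and apply a nonzero covector $\alpha$ that annihilates the $\eta_j$; such a covector exists because $\eta_1=0$. The left-hand side becomes independent of $q'$, while the right-hand side is a polynomial multiple of $\alpha(q')$. Hence $\xi=\sum_jg_j\xi_j$ and $\eta=\sum_jg_j\eta_j$. The $L_j$ are pointwise independent, so each $g_j$ is independent of $q'$. At fixed $(r,q)$, the function $I+rE$ is a nonzero linear form in $q'$, whereas $E$ has a nondegenerate quadratic part. They are algebraically independent, and the $g_j$ must be constants. Thus
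\begin{equation}
 \mathfrak g_{\rm Lie}=
 \begin{cases}
 \operatorname{span}\{L_1,L_2,L_3\}\simeq\mathfrak{aff}(1)\oplus\mathbb R, & f=f_0|R|^n,\\
 \operatorname{span}\{L_1,L_2\}\simeq\mathfrak{aff}(1), & \text{otherwise}.
 \end{cases}
 \label{eq:Liealgebra}
\end{equation}
Here $[L_1,2L_2]=L_1$, and $L_3-2L_2$ is central.

\subsection{Noether symmetries}

A point generator satisfying $X^{[1]}L+LD_r\xi=D_rK$, with any gauge function $K$, is a Lie symmetry \cite{Olver}. For $X=\sum_jk_jL_j$ the left-hand side equals $\frac12k_2L$, which is a total derivative only for $k_2=0$. The Noether point algebra is therefore spanned by $L_1$ and $L_3$ in the power-law case, and by $L_1$ otherwise.

A variational characteristic $Q(r,q,q')$ satisfies locally $Q^i\mathcal E_i(L)=D_rF$, so that $G_{ij}Q^j=\partial F/\partial q'^i$. If $Q$ is polynomial, so is the integral $F$. The polynomial generalized Noether symmetries are consequently
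\begin{equation}
 Q=-\frac{\partial g}{\partial E}\,Q_1+\frac{\partial g}{\partial I}\,Q_3,
\end{equation}
with $g$ as in Eq.~\eqref{eq:main1} or \eqref{eq:main2}.

\subsection{Strong point-Mei symmetries}

The strong Mei condition of Ref.~\cite{NEB} is the identity $\mathcal E_i(X^{[1]}L)=0$. It does not imply Lie invariance in general, so it requires its own argument. Locally it is equivalent to $X^{[1]}L=D_rK(r,q)$ \cite{Olver}. Separating powers of $q'$ gives
\begin{equation}
 \xi=\xi(r),\qquad \Lie_\eta G=2\xi_rG,\qquad
 G(\partial_r\eta,\cdot)=\dd_qK,\qquad \eta(U)=K_r,
 \label{eq:mei}
\end{equation}
where $G=m(4\,\dd u\,\dd v-\dd\phi^2)$. By the second equation, $\eta$ is a conformal Killing vector of a flat three-dimensional metric. Liouville's theorem makes its components polynomial in $(u,v,\phi)$.

The last two equations imply $G(\partial_r^2\eta,\cdot)=\dd_q[\eta(U)]$. The left-hand side is $e^v$ times a polynomial in $v$. The right-hand side is polynomial in $v$, since $U$ does not depend on $v$. Both sides vanish, so
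\begin{equation}
 \eta(U)=2\gamma\Phi\,\eta^\phi\mp e^{2u}\left(2\eta^u+\eta^\phi\partial_\phi\right)\frac{V}{|\Phi|}
\end{equation}
is a function of $r$ alone. The coefficient of $e^{2u}$ must then vanish, and $\Phi\eta^\phi$ must be independent of $q$. As $\eta^\phi$ is polynomial and $|\Phi|=e^{\gamma\phi}$, we obtain $\eta^\phi=0$, and then $\eta^u=0$.

It follows that $\Lie_\eta G=\eta^vG+4m\,\dd u\,\dd_q\eta^v$. The last term has rank at most two, so the second of Eqs.~\eqref{eq:mei} forces $\eta^v=2\xi_r$. The third becomes $\dd_qK=4\xi_{rr}\,m\,\dd u$, and this form is closed only if $\xi_{rr}=0$. Since $\partial_v=H\partial_H$, we conclude that
\begin{equation}
 \mathfrak g_{\rm Mei}=\operatorname{span}\{L_1,L_2\}\qquad\text{for every }f .
 \label{eq:Meialgebra}
\end{equation}

\subsection{Derivative-dependent Mei transformations}

Let $\xi$ and $\eta$ now depend smoothly on $(r,q,q')$, with the prolongation formed by total derivatives. From $L=E+2U$ and $D_rE=q'^i\mathcal E_i(L)$ one finds
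\begin{equation}
 X^{[1]}L=(2\xi q'^i-\eta^i)\,\mathcal E_i(L)+2\xi U'
 +D_r\!\left[(\eta^i-\xi q'^i)\frac{\partial L}{\partial q'^i}\right].
\end{equation}
For any $K(r,q,q')$ we also have $D_rK=\Gamma_rK+G^{ij}(\partial K/\partial q'^j)\,\mathcal E_i(L)$. Comparison shows that, where $U'\neq0$, the general local solution of the strong Mei condition is
\begin{equation}
 \xi=\frac{\Gamma_rK}{2U'},\qquad
 \eta^i=2\xi q'^i-G^{ij}\frac{\partial K}{\partial q'^j},
 \qquad K\ \text{arbitrary}.
 \label{eq:genMei}
\end{equation}
Such transformations exist in abundance for every $f$. Their existence is therefore no evidence for an additional conservation law.

\section{Covariant interpretation: the Einstein--scalar system}\label{sec:scalar}

The Lagrangian \eqref{eq:L} is also the reduction of $\int\sqrt{-g}\,[\Phi R-V(\Phi)]\,\dd^4x$ for an arbitrary function $V$. For $\Phi>0$, the conformal change $\tilde g=\Phi g$ turns this action into \cite{Sotiriou}
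\begin{equation}
 \int\dd^4x\,\sqrt{-\tilde g}\left[\tilde R-\tfrac12(\tilde\nabla\phi)^2-\mathcal V(\phi)\right],
 \qquad \mathcal V=\frac{V}{\Phi^2}.
\end{equation}
For $N>0$, the areal radius of $\tilde g$ is $e^u$, while $|\tilde g_{tt}|=e^{-b}$ and $W=-\sigma\mathcal V$. Equation~\eqref{eq:energy} with $E=0$ is the Hamiltonian constraint of this system. It describes static metrics for $\sigma=1$ and Kantowski--Sachs metrics for $\sigma=-1$. In the Fisher solution, $\tau=0$ is spatial infinity, and $M$ measures the logarithmic term that the potential produces there at first order.

Section~\ref{sec:proof} did not use $V_{\Phi\Phi}\neq0$. It therefore applies on any box on which the smooth potential $\mathcal V$ is not identically zero. A function of the fields and momenta that is polynomial in the momenta and conserved on the constraint surface is constant there, unless $\mathcal V\propto e^{\lambda\phi}$. In that case, which includes a cosmological constant, it is a polynomial in $p_\phi-\lambda p_b$, where $p_b=\frac12(p_u-w)$. This statement does not depend on the radial gauge.

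Liouville integrability on the constraint surface requires two independent commuting integrals. For $\mathcal V=0$ they are $p_b$ and $p_\phi$. The zero potential is thus the only one for which such a pair can be polynomial in the momenta. In particular, no nonlinear $f(R)$ model is integrable in this sense on its regular sector.

\section{Comparison with previous symmetry analyses}\label{sec:comparison}

The results are collected in Table~\ref{tab:summary}. For $f=R^2$, Eq.~\eqref{eq:Liealgebra} shows that the algebra found in Ref.~\cite{NEB} within a 60-parameter ansatz is the full local point algebra. The unrestricted Noether and strong point-Mei problems posed there are also settled. Equation~\eqref{eq:main1} adds that every polynomial conservation law of the gravitational equations is a polynomial in the curvature flux $HNR'$.

\begin{table}[t]
\caption{Complete lists of generators on the regular sector. The last three rows refer to expressions polynomial in the derivatives, of any order and degree.}
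\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $f=f_0|R|^n$, $n\neq0,1$ & Every other $f$\\
\hline
Lie point & $L_1,L_2,L_3$ & $L_1,L_2$\\
Noether point & $L_1,L_3$ & $L_1$\\
Strong point-Mei & $L_1,L_2$ & $L_1,L_2$\\
First integrals & $\mathbb R[E,I]$ & $\mathbb R[E]$\\
First integrals on $E=0$ & $\mathbb R[I]$ & $\mathbb R$\\
Generalized Lie, over the ring of integrals & $Q_1,Q_2,Q_3$ & $Q_1,Q_2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The existence of a Noether charge for power laws is due to Ref.~\cite{CST}. Our result supplies the converse at every polynomial degree. For example, $f=R+\alpha R^2$ with $\alpha\neq0$ has no nonconstant polynomial integral on the constraint surface. The Killing-tensor method, which selects additional models in cosmology \cite{PalKT}, selects none in the static spherical problem at any rank.

Reference~\cite{Dabash} reports eight Mei generators and associated currents. For the Lagrangian \eqref{eq:L}, only two independent strong Mei generators are point transformations. Further derivative-dependent ones exist by Eq.~\eqref{eq:genMei}. However they are constructed, at most two polynomial conserved currents can be functionally independent, and at most one remains so on $E=0$.

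\section{Scope and open problems}\label{sec:scope}

The classification holds on the regular sector \eqref{eq:regular}. It does not cover degenerate branches such as the scalar-flat solutions of $R^2$ gravity.

For point transformations nothing is assumed beyond smoothness. For integrals and generalized Lie symmetries we have assumed polynomial dependence on the derivatives. Some restriction of this kind is necessary, because every regular system of ordinary differential equations has a complete set of smooth local integrals. General rational or transcendental dependence on the velocities has not been classified. Nor have we treated integrals that exist only for one value of $I$, so exact solutions forming special subfamilies are not excluded. The global geometry of the solutions is a separate question.

\section{Conclusions}\label{sec:conclusion}

We have classified the polynomial first integrals and generalized Lie symmetries of static spherical $f(R)$ gravity for all nonlinear $f$. Radial translation and one scaling are always present. A second scaling, with its Noether charge, occurs exactly for power laws. These generate everything in the polynomial class, both before and after the constraint is imposed, and the Lie, Noether, and strong Mei point algebras are spanned by them as shown in Table~\ref{tab:summary}.

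The obstruction to further invariants consists of the two residues $M$ and $M_0$ at the spatial infinity of the Fisher solution. The first distinguishes exponential potentials from all others, and the second fixes the explicit dependence on $r$. For the pure quadratic model they leave the curvature flux as the only independent polynomial conservation law of the gravitational equations.

\section*{Data and code availability}

All derivations are analytic and are given in the text. No data or computer calculations were used.

\appendix
\section{Injectivity of the residue operators}\label{app:injective}

Let $g$ be a polynomial in $(a,c)$ whose coefficients are smooth functions of $y$ on an interval. If $(a+c\partial_y)g=0$, the coefficient of the highest power of $a$ in $g$ vanishes, so $g=0$. If $(a\partial_y-c)g=0$, the same argument applies to the highest power of $c$.

Suppose finally that $(2a\partial_y+c\partial_y^2-c)g=0$, and write $g=\sum_{i=0}^dg_i(y,c)\,a^i$. Then
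\begin{equation}
 \partial_yg_d=0,\qquad 2\,\partial_yg_{i-1}=-c\,(\partial_y^2-1)\,g_i,\qquad 1\leq i\leq d .
\end{equation}
By descending induction, $g$ is polynomial in $y$. The operator multiplies the coefficient of the highest power of $y$ by $-c$, so that coefficient vanishes and $g=0$. All factors of $\Pi$ are therefore injective, and so is $\Pi$.

\end{document}
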